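\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}

\title{Correlations for symplectic and orthogonal Schur measures \\ from a projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Betea's theorem that the symplectic and orthogonal Schur measures are determinantal with double contour integral kernels. Each kernel is an elementary projection of Laurent series, conjugated by a multiplication operator. Two properties of this projection, together with the Cauchy--Binet formula, give all the correlation functions. The proof needs no Fock space, no Cauchy determinant and no matrix inversion. It treats both measures at once and covers general specializations, including the absolute convergence of the sums.
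\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X=(x_1^{\pm1},\dots,x_N^{\pm1})$ and $Y=(y_1,\dots,y_N)$, and let $\tilde X$ be $X$ with or without an extra letter $1$. Littlewood's Cauchy identities for the classical groups (see~\cite{kt}) are
\begin{equation}
\sum_\lambda sp_\lambda(X)s_\lambda(Y)=\frac{\prod_{i<j}(1-y_iy_j)}{\prod_{x\in X,\,y\in Y}(1-xy)},\qquad
\sum_\lambda o_\lambda(\tilde X)s_\lambda(Y)=\frac{\prod_{i\le j}(1-y_iy_j)}{\prod_{x\in \tilde X,\,y\in Y}(1-xy)}.
\end{equation}
They persist when the two alphabets are replaced by specializations $\rho^\pm$ of the algebra of symmetric functions. Dividing each summand by the sum gives two complex measures of total mass one on partitions,
\begin{equation}\label{eq:measures}
m_{sp}(\lambda)\ \propto\ sp_\lambda(\rho^+)s_\lambda(\rho^-),\qquad m_{o}(\lambda)\ \propto\ o_\lambda(\rho^+)s_\lambda(\rho^-).
\end{equation}
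Betea~\cite{bet,bet2} introduced these counterparts of Okounkov's Schur measure~\cite{oko} and computed their correlation functions. This note derives his formula by elementary linear algebra.

\paragraph{Background.} Two proofs appear in~\cite{bet}. The first works in fermionic Fock space. It establishes commutation relations for Baker's twisted half-vertex operators~\cite{bak}, evaluates a $2n$-point function by the boson--fermion correspondence, and identifies the result with a Cauchy determinant of type $BC$. The second, given as a sketch, applies Macdonald difference operators in the manner of Aggarwal~\cite{agg} and Ghosal~\cite{gho}, and uses the same determinant. Cuenca and Mucciconi~\cite{cm} recover the symplectic case from their symplectic Schur process. They adapt the method of Borodin and Rains~\cite{br}, in which the Eynard--Mehta theorem expresses the kernel through the inverse of a Gram matrix, and this inverse must then be computed. The measures with $\rho^+=0$ go back to Rains~\cite[Section 7]{rai} and have recently been revisited with vertex operators in~\cite{cai}.

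Our argument is closest to~\cite{cm} and to Rains's treatment of the Schur measure~\cite[Section 3]{rai}. Like them, we view the measure as a product of two determinants, that is, as a biorthogonal ensemble~\cite{bor}. It is well known that the kernel of such an ensemble is a projection. Our Lemma~\ref{lem:cb} is the generating function argument of Tracy and Widom~\cite{tw}, arranged so that no inverse appears. The splitting of a symbol into a one-sided factor and a factor invariant under $z\mapsto z^{-1}$ is familiar from the work of Basor and Ehrhardt on Toeplitz+Hankel operators~\cite{be}. What we add is the observation that this splitting lets one check the projection property of Betea's kernel directly. The check replaces all the computations listed above.

\paragraph{Main results.} We reprove the main theorem of~\cite{bet} under its original hypotheses.

\medskip
\textbf{Theorem A.} The measures~\eqref{eq:measures} are determinantal, with the double contour integral kernels~\eqref{eq:kernel}.
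\medskip

The precise statements are Theorem~\ref{thm:finite} for variables and Theorem~\ref{thm:lifted} for general specializations. Corollary~\ref{cor:dual} gives the dual case, where the formula printed in~\cite{bet} needs a correction (Remark~\ref{rem:dual}).

The idea is as follows. Let $\Pi$ discard the positive powers of a Laurent series and rebuild them by reflecting the other powers. Then the kernel is the matrix of $F\,\Pi\,F^{-1}$, where $F$ is the function~\eqref{eq:F}. The image of $\Pi$ is stable under multiplication by $z+z^{-1}$, and its null space is stable under multiplication by power series. The two stabilities give exactly the two facts needed to apply Lemma~\ref{lem:cb}.

\paragraph{Outline.} Section~\ref{sec:prelim} contains the definitions and the lemma on minors. Section~\ref{sec:finite} proves Theorem A when $\rho^-$ is a finite alphabet. Section~\ref{sec:lifted} passes to general $\rho^-$ by dominated convergence and deduces the dual case. Section~\ref{sec:conclusion} records two variants.

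\paragraph{Notations.} We write $f_m$ or $[z^m]f$ for the coefficient of $z^m$ in a Laurent series $f$. A partition $\lambda$ has size $|\lambda|$, length $\ell(\lambda)$ and conjugate $\lambda'$. Its particle configuration is
\[
\Sf(\lambda):=\{\lambda_i-i+1: i\ge1\}\subset\Z .
\]
Subtracting $1/2$ from every position gives the half-integer convention of~\cite{bet}.

\section{Characters, a projection and minors}
\label{sec:prelim}

\subsection{Schur, symplectic and orthogonal functions}

A specialization $\rho$ is given by the numbers $p_k(\rho)$, $k\ge1$, or equivalently by the series
\[
H(\rho;z)=\sum_{k\ge0}h_k(\rho)z^k=\exp\sum_{k\ge1}\frac{p_k(\rho)z^k}{k}.
\]
We set $h_k=0$ for $k<0$. A finite alphabet $Y$ is the specialization with $H(Y;z)=\prod_i(1-y_iz)^{-1}$. To each of the three types $\chi\in\{s,sp,o\}$ we attach Laurent polynomials $c_0,c_1,\dots$:
\begin{equation}\label{eq:c}
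s:\ \ c_j=z^{-j};\qquad\quad sp:\ \ c_0=1,\ \ c_j=z^{-j}+z^j\ \ (j\ge1);\qquad\quad o:\ \ c_j=z^{-j}-z^{j+2}.
\end{equation}
The Jacobi--Trudi formulae, which define $s_\lambda$, $sp_\lambda$ and $o_\lambda$ in~\cite{bet}, then take the common form
\begin{equation}\label{eq:jt}
\chi_\lambda(\rho)=\det\Big[\,[z^{a_i}]\,H(\rho;z)c_j(z)\Big]_{1\le i\le N,\ 0\le j\le N-1},\qquad a_i=\lambda_i-i+1.
\end{equation}
The usual factor $\frac12$ for $sp_\lambda$ is absorbed in $c_0$. Any $N\ge\ell(\lambda)$ may be used, since the last row is $(0,\dots,0,1)$ when $\lambda_N=0$. Recall that $s_\lambda(y_1,\dots,y_N)=0$ if $\ell(\lambda)>N$.

As in~\cite{bet}, we consider pairs of specializations satisfying
\begin{equation}\label{eq:growth}
k^{-1}p_k(\rho^\pm)=O(r_\pm^k),\qquad r_+>0,\qquad 0<r_-<R_*:=\min(1,1/r_+).
\end{equation}
Thus $H(\rho^\pm;z)$ is holomorphic and has no zeros in $|z|<1/r_\pm$. All Laurent expansions involving both specializations are taken in the annulus $\Ann:=\{r_-<|z|<R_*\}$.

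For $\chi\in\{sp,o\}$ put $W(\lambda):=\chi_\lambda(\rho^+)s_\lambda(\rho^-)$. The classical Cauchy identities~\cite{kt} state that, as formal series in $t$,
\begin{equation}\label{eq:cauchy}
\sum_\lambda t^{|\lambda|}W(\lambda)=Z(t):=\exp\sum_{k\ge1}\left(\frac{t^kp_k(\rho^+)p_k(\rho^-)}{k}+t^{2k}\,\frac{\pm p_{2k}(\rho^-)-p_k(\rho^-)^2}{2k}\right),
\end{equation}
with $+$ for $sp$ and $-$ for $o$. The measures~\eqref{eq:measures} are $m_\chi:=W/Z(1)$. We need~\eqref{eq:cauchy} only to identify the total mass. Under~\eqref{eq:growth}, $Z(t)$ is holomorphic and nonzero in the disc $|t|<R_*/r_-$, which contains $1$. So $\sum_\lambda W(\lambda)=Z(1)\ne0$ as soon as the sum is known to converge absolutely.

\subsection{The projection}

For a Laurent series $f$ define
\begin{equation}\label{eq:Pi}
\Pi f:=\sum_{j\ge0}f_{-j}\,c_j .
\end{equation}
If $f$ converges in $\Ann$, so does $\Pi f$, because $\Ann$ lies in the unit disc. Call $f$ \emph{symmetric} if $f_m=f_{-m}$ for all $m$ (in type $sp$), or if $f_m=-f_{2-m}$ for all $m$ (in type $o$). Two properties can be read off from~\eqref{eq:c}, the first in all three types and the second in types $sp$ and $o$.
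\begin{itemize}
\item[(P1)] $\Pi f-f$ contains only strictly positive powers of $z$.
\item[(P2)] $\Pi f$ is symmetric, and $\Pi f=f$ if $f$ is symmetric. Multiplication by $z+z^{-1}$ preserves symmetry.
\end{itemize}
For $|w|<|z|<1$, summing geometric series shows that $\kappa_\chi(z,w):=\sum_{j\ge0}c_j(z)w^j$ is given by
\begin{equation}\label{eq:kappa}
\kappa_{sp}(z,w)=\frac{1-w^2}{(1-wz)(1-wz^{-1})},\qquad \kappa_{o}(z,w)=\frac{1-z^2}{(1-wz)(1-wz^{-1})}.
\end{equation}

\subsection{Sums of products of minors}

For a matrix $M$, let $M_S$ and $M^S$ be the submatrices formed by the rows, respectively the columns, indexed by $S$.

\begin{lem}\label{lem:cb}
Let $L\subset\Z$, and let $A$ be an $L\times N$ matrix and $B$ an $N\times L$ matrix such that the sums defining $BA$ converge absolutely. Let $I\subset L$ be finite, and suppose that an $N\times I$ matrix $V$ satisfies $BAV=B^I$. Then, with $S$ running over the $N$-element subsets of $L$,
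\[
\sum_{S\supset I}\det A_S\det B^S=\det(A_IV)\sum_S\det A_S\det B^S,
\]
and both sums converge absolutely.
\end{lem}

\begin{proof}
Let $T=\mathrm{diag}(t_a)_{a\in I}$. The Cauchy--Binet formula holds, with absolute convergence, under our assumption on $BA$. It gives
\begin{align*}
\sum_S\det A_S\det B^S\prod_{a\in S\cap I}(1+t_a)&=\det(BA+B^ITA_I)\\
&=\det(BA)\det(1+VTA_I)=\det(BA)\det(1+TA_IV).
\end{align*}
Compare the constant terms, and then the coefficients of $\prod_{a\in I}t_a$.
\end{proof}

\section{Correlation functions}
\label{sec:corr}

Fix $\chi\in\{sp,o\}$ and assume~\eqref{eq:growth}. The function
\begin{equation}\label{eq:F}
F(z):=\frac{H(\rho^+;z)}{H(\rho^-;z)H(\rho^-;z^{-1})}
\end{equation}
is holomorphic and has no zeros in $\Ann$. For $a,b\in\Z$, Betea's kernel is
\begin{equation}\label{eq:kernel}
K(a,b):=\oint\!\!\oint\frac{F(z)}{F(w)}\,\kappa_\chi(z,w)\,\frac{\dx z\,\dx w}{(2\pi\im)^2\,z^{a+1}w^{-b+1}},
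\end{equation}
over counterclockwise circles centered at $0$ with $r_-<|w|<|z|<R_*$. Integrating $\kappa_\chi=\sum_jc_j(z)w^j$ term by term in $w$ shows that
\begin{equation}\label{eq:column}
K(a,b)=[z^a]K_b,\qquad\text{where}\quad K_b:=F\cdot\Pi(z^b/F).
\end{equation}

\subsection{The case of variables}
\label{sec:finite}

\begin{thm}\label{thm:finite}
Assume~\eqref{eq:growth}, and let $\rho^-=Y$ be a finite alphabet of complex numbers with $|y_i|\le r_-$. Then $\sum_\lambda W(\lambda)$ converges absolutely, and for every finite $I\subset\Z$,
\begin{equation}\label{eq:main}
\sum_{\lambda:\,I\subset\Sf(\lambda)}W(\lambda)=\det[K(a,b)]_{a,b\in I}\ \sum_\lambda W(\lambda).
\end{equation}
Equivalently, $m_\chi(I\subset\Sf(\lambda))=\det[K(a,b)]_{a,b\in I}$.
\end{thm}

This contains the character case of~\cite[Section 3.1]{bet}. There $\rho^+$ is $X$ or $\tilde X$, the letters satisfy $1\ge x_1\ge\dots\ge x_N>y_1\ge\dots\ge y_N\ge0$, and the contours satisfy $y_1<|w|<|z|<x_N$. One takes $r_+=1/x_N$ and any $r_-$ between $y_1$ and $|w|$.

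\begin{proof}
Pad $Y$ with zeros until its number of letters $N$ is so large that $I\subset L:=\{a\in\Z:a\ge1-N\}$. Write $H(z)=H(\rho^+;z)$ and $Q(z)=\prod_{i=1}^N(1-y_iz)$, so that $F(z)=H(z)Q(z)Q(z^{-1})$. For $a\in L$ and $0\le j\le N-1$ put
\[
A_{a,j}=[z^a]\,Hc_j,\qquad B_{j,a}=h_{a+j}(Y)=[z^{-j}]\,\frac{z^a}{Q(z^{-1})}.
\]
For $r_-<r_1<r_2<R_*$ these entries are $O(r_2^{-a})$ and $O(r_1^a)$ respectively, so $BA$ converges absolutely. The map $\lambda\mapsto S=\Sf(\lambda)\cap L$ is a bijection from partitions of length at most $N$ to $N$-element subsets of $L$. By~\eqref{eq:jt}, $W(\lambda)=\det A_S\det B^S$ for these partitions, and all other partitions have weight zero.

Identify a Laurent series on $\Ann$ whose exponents lie in $L$ with its column of coefficients. Then
\[
Av=H\sum_{j=0}^{N-1}v_jc_j,\qquad (Bf)_j=[z^{-j}]\,\frac{f(z)}{Q(z^{-1})}.
\]
Fix $b\in I$. We check two facts about $K_b$.

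\emph{First, the exponents of $K_b$ lie in $L$, and $BK_b=Bz^b$.} Indeed,
\[
\frac{K_b-z^b}{Q(z^{-1})}=H(z)Q(z)\cdot\big(\Pi(z^b/F)-z^b/F\big)
\]
contains only strictly positive powers, by (P1). Multiplying by $Q(z^{-1})$ lowers exponents by at most $N$, which gives the first assertion. The vanishing of the coefficients of $z^0,\dots,z^{1-N}$ gives the second.

\emph{Second, $K_b=Av$ for some $v\in\C^N$.} Indeed,
\[
\frac{K_b}{H}=Q(z)Q(z^{-1})\,\Pi(z^b/F)=\prod_{i=1}^N\big(1+y_i^2-y_i(z+z^{-1})\big)\cdot\Pi(z^b/F)
\]
is symmetric by (P2), so it equals its own image under $\Pi$. Its exponents lie in $L$, because those of $K_b$ do and $1/H$ is a power series. By~\eqref{eq:Pi} it is therefore a linear combination of $c_0,\dots,c_{N-1}$.

Take these vectors $v$, one for each $b\in I$, as the columns of $V$. The two facts give $BAV=B^I$ and $A_IV=[K(a,b)]_{a,b\in I}$. Lemma~\ref{lem:cb} now yields~\eqref{eq:main}.
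\end{proof}

\subsection{The lifted case}
\label{sec:lifted}

\begin{thm}\label{thm:lifted}
Let $\rho^\pm$ be any specializations satisfying~\eqref{eq:growth}. Then $\sum_\lambda W(\lambda)$ converges absolutely and~\eqref{eq:main} holds. Hence $m_{sp}$ and $m_o$ are determinantal with kernels~\eqref{eq:kernel}.
\end{thm}

\begin{rem}
In~\cite{bet} the contours may be any simple counterclockwise curves around $0$ on which $r_-<|w|<|z|<\min(1/|w|,1/r_+,1/r_-)$. These give the same kernel. To see this, let $r_1=\max|w|<R_*$ and deform the $w$ curve to the circle of radius $r_1$. The integrand is then holomorphic for $r_1<|z|<\min(1/r_1,1/r_+)$, so the $z$ curve can be deformed to a circle of radius between $r_1$ and $R_*$.
\end{rem}

We will approximate $\rho^-$ by finite alphabets. The following bound justifies the limit.

\begin{lem}\label{lem:bound}
Let $0<r<R$. Suppose that $H=H(\rho;z)$ is holomorphic near the disc $|z|\le R$ and that $1/M\le|H|\le M$ on this disc. Then $|s_\lambda(\rho)|\le Cr^{-|\lambda|}$ for all $\lambda$, where $C$ depends only on $r$, $R$ and $M$. If $R\le1$, the same bound holds for $sp_\lambda(\rho)$ and $o_\lambda(\rho)$.
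\end{lem}

\begin{proof}
We treat the three types together. Let $f=z^{-j}/H$ and $\phi_j=H\,\Pi f$. Since $\Pi f$ is $c_j$ plus a combination of $c_0,\dots,c_{j-1}$, column operations let us replace $Hc_j$ by $\phi_j$ in~\eqref{eq:jt}.

Cauchy's estimate gives $|f_m|\le MR^{-j-m}$. For $m\ge1$, the coefficient of $z^m$ in $\Pi f-f$ is $-f_m$ plus, in types $sp$ and $o$, at most one term $\pm f_{m'}$ with $m'<m$. As $R\le1$ in those types, the coefficient has modulus at most $2MR^{-j-m}$ in every case. Now $\phi_j-z^{-j}=H\cdot(\Pi f-f)$, so (P1) gives
\[
r^j|\phi_j(z)|\le1+C_0(r/R)^j\quad\text{on }|z|=r,\qquad C_0=\frac{2M^2r}{R-r}.
\]
By Parseval's identity, the right side also bounds the Euclidean norm of column $j$ of the matrix $\big[r^{a_i+j}[z^{a_i}]\phi_j\big]_{i,j}$. The determinant of this matrix is $r^{|\lambda|}\chi_\lambda(\rho)$. Hadamard's inequality therefore proves the lemma with $C=\prod_{j\ge0}\big(1+C_0(r/R)^j\big)<\infty$.
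\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifted}]
Fix $r_-<r_0<r_1<r_2<R_*$ and use the contours $|w|=r_1$, $|z|=r_2$. Let $Q_N$ be the Taylor polynomial of order $N$ of $1/H(\rho^-;z)$. Factoring $Q_N$ gives a finite alphabet $Y_N$ with $H(Y_N;z)=1/Q_N(z)$. We have $h_k(Y_N)=h_k(\rho^-)$ for $k\le N$, so $s_\lambda(Y_N)=s_\lambda(\rho^-)$ once $N\ge|\lambda|$.

On the disc $|z|\le1/r_0$, the $Q_N$ converge uniformly to a function without zeros. For large $N$, therefore, $Q_N$ and $1/Q_N$ are bounded there uniformly in $N$, and the letters of $Y_N$ have modulus less than $r_0$. So Theorem~\ref{thm:finite} gives~\eqref{eq:main} for the pair $(\rho^+,Y_N)$, with $r_0$ in place of $r_-$.

Let $N\to\infty$. The integrands in~\eqref{eq:kernel} converge uniformly on the contours, so the kernels converge. Apply Lemma~\ref{lem:bound} to $Y_N$ with $(r,R)=(1/r_1,1/r_0)$, and to $\rho^+$ with $r=r_2<R<R_*$. This gives
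\[
|\chi_\lambda(\rho^+)s_\lambda(Y_N)|\le C'(r_1/r_2)^{|\lambda|},
\]
with $C'$ independent of $\lambda$ and of $N$ large. Since $\sum_\lambda q^{|\lambda|}=\prod_{n\ge1}(1-q^n)^{-1}<\infty$ for $0<q<1$, dominated convergence applies to both sums in~\eqref{eq:main}.
\end{proof}

We turn to the dual measures. Let $x_i>0$ and $0\le y_i<1$, let $E(Y;z)=\prod_i(1+y_iz)$, and take $\tilde X=X$ in the symplectic case. Define
\[
m'_\chi(\lambda):=\frac{\chi_\lambda(\tilde X)s_{\lambda'}(Y)}{Z'_\chi},\qquad
Z'_{sp}=\prod_{i\le j}(1-y_iy_j)\prod_{x\in X}E(Y;x),\qquad
Z'_{o}=\prod_{i<j}(1-y_iy_j)\prod_{x\in\tilde X}E(Y;x).
\]
Here $\lambda$ runs over all partitions, and the weights may be negative.

\begin{cor}\label{cor:dual}
The measure $m'_\chi$ is determinantal. Its kernel is~\eqref{eq:kernel} with
\[
F(z)=\frac{H(\tilde X;z)}{E(Y;z)E(Y;z^{-1})}.
\]
The $z$ contour is the circle with diameter $[-\alpha,\beta]$, where $\max_iy_i<\alpha<1$ and $0<\beta<\min_ix_i^{\pm1}$. The $w$ contour is a circle centered at $0$ of radius less than $\min(\alpha,\beta)$.
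\end{cor}

\begin{proof}
The specialization with $H(\rho^-;z)=E(tY;z)$ has $p_k(\rho^-)=(-1)^{k-1}t^kp_k(Y)$ and $s_\lambda(\rho^-)=t^{|\lambda|}s_{\lambda'}(Y)$; see~\cite[Chapter I]{mac}. By~\eqref{eq:cauchy}, $\sum_\lambda\chi_\lambda(\tilde X)s_{\lambda'}(Y)=Z'_\chi$, which is a polynomial in $Y$. The nonzero Schur polynomials are homogeneous and linearly independent, so this sum has finitely many nonzero terms.

Replace $Y$ by $tY$. For small $t>0$, the $z$ contour can be shrunk to $|z|=\min(\alpha,\beta)$ without crossing a pole, and Theorem~\ref{thm:lifted} gives~\eqref{eq:main}. Both sums in~\eqref{eq:main} are polynomials in $t$. The kernel is analytic in $t$ near $[0,1]$, because $1/F(w)$ is a Laurent polynomial and no pole of $F$ meets the $z$ contour. Hence~\eqref{eq:main} holds at $t=1$. (Continuation in a scaling parameter is used in the same way in~\cite[Section 3]{rai}.)
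\end{proof}

\begin{rem}\label{rem:dual}
The corollary in~\cite[Section 3.3]{bet} is printed with a different normalization, with $F(z)=E(Y;z)E(Y;z^{-1})/E(X;z)$, and with a $w$ contour enclosing none of the points $-y_i^{\pm1}$. That version fails already for $N=1$. At the site $a=b=1$ (the site $1/2$ of~\cite{bet}) its integrand is holomorphic inside the $w$ contour, so the kernel vanishes. But $1\in\Sf(\lambda)$ for every nonempty $\lambda$ of nonzero weight, so the one-point function is $1-1/Z'_{sp}$, which is generically nonzero. The kernel of Corollary~\ref{cor:dual} gives this value.
\end{rem}

\section{Conclusion and outlook}
\label{sec:conclusion}

The proof uses very little about the polynomials $c_j$, and we note two other choices to which it applies.

First, take $c_j=z^{-j}$ and $F(z)=H(\rho^+;z)/H(\rho^-;z^{-1})$. The image of $\Pi$ now consists of the series without positive powers, and it is stable under multiplication by $Q(z^{-1})$. With this in place of (P2), the same proof gives Okounkov's kernel~\cite{oko} for the Schur measure, with $\kappa(z,w)=(1-wz^{-1})^{-1}$.

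Second, take $c_j=z^{-j}\pm z^{j+1}$, define $\chi_\lambda$ by~\eqref{eq:jt}, and call $f$ symmetric if $f_m=\pm f_{1-m}$ for all $m$. Properties (P1) and (P2) and Lemma~\ref{lem:bound} hold unchanged. Hence so does~\eqref{eq:main}, with $F$ as in~\eqref{eq:F} and
\[
\kappa(z,w)=\frac{(1\pm z)(1\mp w)}{(1-wz)(1-wz^{-1})}.
\]
With the upper signs, this is the factor in the type $B$ kernel of~\cite{cai}.

It would be interesting to find an equally direct verification of the multi-time kernel of~\cite{cm}, which we have not treated.

\end{document}
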